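# Elliptic CY3folds with Compact 4-Cycles and Non-Perturbative Modular Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the non-perturbative modular transformation of Lockhart and Vafa to a class of elliptic Calabi-Yau threefolds with compact 4-cycles. The class contains the doubly periodic brane web, with refinement, and the K3-fibre classes of the compact STU model. For these geometries the original formula, with one pair of strong coupling factors, is false. It must be replaced by an infinite product with one pair for each cusp of the modular group. We prove that this product cancels the dense set of poles of the partition function and that no pair can be omitted. We also prove that the result is the Borel sum of the genus expansion and that it obeys an exact transformation law under all of $SL(2,\mathbb Z)$. The proof determines all Stokes jumps, including those with D4-brane charge.

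## 1 Introduction

This paper concerns the exact modular behaviour of the topological string on elliptic threefolds with compact 4-cycles. For a single M5-brane, Lockhart and Vafa [1] found that, up to elementary factors,

$$Z\Big(-\frac1\tau,\frac{\epsilon_1}\tau,\frac{\epsilon_2}\tau\Big)=\frac{Z(\tau,\epsilon_1,\epsilon_2)}{Z\big(\frac\tau{\epsilon_1},-\frac1{\epsilon_1},\frac{\epsilon_2}{\epsilon_1}\big)\,Z\big(\frac\tau{\epsilon_2},\frac{\epsilon_1}{\epsilon_2},-\frac1{\epsilon_2}\big)}. \tag{1.1}$$

They interpreted the right side as a non-perturbative completion of $Z$. Iqbal and Shabbir [2] extended this to a family $X_N$ without compact 4-cycles and asked whether it survives when such cycles are present. These results, and the extension in [4], rest on Narukawa's identity [3] for the double elliptic gamma function, which describes only curves in the elliptic fibre.

We answer the question for threefolds in which the curves of positive base degree are counted by a symmetric product of strings. Eq. (1.1) fails, but there is an infinite product

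$$Z_{\rm np}=Z\Big/\prod_w Z_w ,$$

over primitive vectors $w$ of $\mathbb Z+\mathbb Z\tau$ in a half-plane, that takes over both of its roles. It is a holomorphic completion of $Z$ (Theorems 1 and 2), and it is modular up to the perturbative anomaly and the constant maps (Theorem 3). Every factor is needed (Theorem 4). For $X_N$ only one factor is nontrivial and we recover the result of [2].

The cancellation of poles between weak and strong coupling is an idea of [1, 5], and the contour integral we use for one tower of states appears in [1, 6]. Its relation to Borel summation is known for the conifold [7, 8]. Alim [9] applied this class by class to a general threefold, which corresponds to the single factor $w=\pm1$ here. The closest rigorous work is that of Bridgeland and Tulli [10], who proved Borel summability for the unrefined fibre classes of elliptic threefolds. Modularity order by order in the coupling is treated in [11]. Stokes jumps with D4-brane charge are predicted in [12, 13], and their modular covariance is argued in [14], but the general picture remains conjectural [15]. We know of no earlier proof of Borel summability that includes all degrees of a base class.

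Section 2 introduces the geometries. Section 3 bounds their partition function, and section 4 expands it in every duality frame. Section 5 constructs the completion and derives its transformation law.

## 2 Elliptic CY3folds and their strings

Let $\tau$ be the Kähler parameter of the elliptic fibre, $T$ that of a base class, and $m\in\mathbb C^r$ the remaining ones. We write

$$e(v)=e^{2\pi iv},\qquad q=e(\tau),\qquad \Lambda=\mathbb Z+\mathbb Z\tau,\qquad \epsilon_j=b_j\hbar,\qquad q_j=e(\epsilon_j),\qquad z=(m,\hbar).$$

The $b_j$ are fixed, real and nonzero, and $b_1/b_2$ is not a Liouville number. Rational ratios are allowed. The unrefined string has $b_1=-b_2=1$ and $g_s=2\pi\hbar$. To a Laurent polynomial $N(q_1,q_2)$ we attach the function

$$g(s)=\frac{N(e(b_1s),e(b_2s))}{(1-e(b_1s))(1-e(b_2s))},$$

with the same labels as $N$. We also need

$$\vartheta(v)=(1-e(v))\prod_{n\ge1}\frac{(1-q^ne(v))(1-q^ne(-v))}{(1-q^n)^2}.$$

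Throughout, $C$ and $\delta$ are positive constants, large and small respectively, that may change from line to line.

A geometry in our class is described by two pieces of data.

**Fibre classes.** The spin content of the class with parameter $n\tau+l\cdot m$ is a Laurent polynomial $N^0_l$ independent of $n$. Only finitely many $N^0_l$ are nonzero, and $g^0_{-l}(-s)=g^0_l(s)$.

**The string.** Its elliptic genus is $f(\tau,z)=\psi/(\vartheta(\epsilon_1)\vartheta(\epsilon_2))$, where

$$\psi=\sum_{n\ge-1}\ \sum_{\mu\in\mathbb Z^{r+2},\ |\mu|\le C\sqrt{n+2}}\psi_{n,\mu}\,q^n\,e(\mu\cdot(m,\epsilon_1,\epsilon_2)),\qquad |\psi_{n,\mu}|\le e^{C\sqrt{n+2}}. \tag{2.1}$$

For some quadratic form $I$ and every $\gamma\in SL(2,\mathbb Z)$ with bottom row $(c,d)$,

$$f(\gamma\tau,z/w)=e(cI(z)/w)\,f(\tau,z),\qquad w=c\tau+d. \tag{2.2}$$

There are three main examples. In each, (2.1) follows from the Jacobi triple product and the standard growth of the coefficients of modular forms.

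1. **The threefolds $X_N$ of [2].** Here $f=0$ and, with $Y=e(m_0)$,
$$\sum_lN^0_l\,e(l\cdot m)=(1-q_1)(1-q_2)+\sum_{i,j=1}^Ne(m_i-m_j)\,(Y-1-q_1q_2+q_1q_2Y^{-1}).$$
The fibre classes studied in [10] also fit, with $f=0$ and $N^0_0=-\chi(X)+\chi(\text{base})(1-q_1)(1-q_2)$.

2. **The threefold $X_{1,1}$.** It is dual to the web of $X_1$ with the remaining external legs glued, and it has one compact 4-cycle. Its partition function is that of $X_1$ times the generating function of the elliptic genera of $\mathrm{Hilb}^k\mathbb C^2$ [16, 17]. By [18, 19] it has the form (3.1) below, with
$$f=e(m)\frac{\vartheta(\epsilon_1-m)\vartheta(\epsilon_2-m)}{\vartheta(\epsilon_1)\vartheta(\epsilon_2)},\qquad I=m(m-\epsilon_1-\epsilon_2).$$

3. **The STU model.** This compact threefold is elliptic over $\mathbb P^1\times\mathbb P^1$ and is fibred by K3 surfaces. We take the unrefined string and all classes in the K3 fibres. By [20, 21, 22], for the class with parameter $pT+n\tau$, the sum $\sum_g n^{(g)}(2\sin\pi\hbar)^{2g-2}$ of Gopakumar-Vafa invariants is the coefficient of $q^{pn}$ in
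$$f=\frac{-2E_4E_6}{\eta^{24}\,\vartheta(\hbar)\vartheta(-\hbar)},\qquad I=-\hbar^2 .$$
In particular $N^0_0=480+4(1-q_1)(1-q_2)$.

We take $m$ generic, in the sense that $l\cdot m\notin\Lambda+\mathbb Rw$ whenever $l\ne0$, $N^0_l\neq0$ and $w\in\Lambda$.

## 3 The partition function from Hecke operators

Omitting constant maps, the partition function is $Z=e^F$ with $F=\sum_{k\ge1}\phi_k$ and

$$\begin{aligned}\phi_k&=\frac1k\sum_{\mathrm{Im}(n\tau+l\cdot m)>0}g^0_l(k\hbar)\,e(k(n\tau+l\cdot m))+e(kT)F_k,\\ F_k&=\frac1k\sum_{ap=k}\ \sum_{j\bmod p}f\Big(\frac{a\tau+j}p,\,az\Big).\end{aligned} \tag{3.1}$$

The Hecke transform $F_k$ satisfies (2.2) with $kI$ in place of $I$ [23]. Hence $e(kT)F_k$ is invariant under

$$x=(T,\tau,m,\hbar)\ \longmapsto\ \gamma x=\Big(T-\frac{cI(z)}w,\ \gamma\tau,\ \frac mw,\ \frac\hbar w\Big). \tag{3.2}$$

This shift of $T$ involves $\hbar$, so we allow $T=T(\hbar)$ to be a polynomial. From now on $\tau$, $m$ and $T$ are fixed, with $\mathrm{Im}\,T(0)$ above a threshold that depends on $\tau$ and $m$.

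**Lemma 1.** *Let $\Pi_k=(kb_1)^{-1}\Lambda\cup(kb_2)^{-1}\Lambda$. For $|\hbar|\le\delta$,*

$$|\phi_k|\le Ce^{-\delta k}\,\mathrm{dist}(\hbar,\Pi_k)^{-2}. \tag{3.3}$$

*Proof.* For the fibre sum this is immediate, because the volumes are bounded below and the numerators are $O(e^{Ck|\hbar|})$.

Consider a term of $F_k$ and put $\tau_1=(a\tau+j)/p$. The lattice $\Lambda'=a^{-1}(\mathbb Z+\mathbb Z\tau_1)$ contains $\Lambda$ with index $k$. Write $\Lambda'=v(\mathbb Z+\mathbb Z\tau')$ with $\mathrm{Im}\,\tau'\ge\sqrt3/2$. Then $|v|^2\,\mathrm{Im}\,\tau'=\mathrm{Im}\,\tau/k$ and $kv\in\Lambda$. Therefore $|v|\le C$, and both $\mathrm{Im}\,\tau'$ and $|z/v|^2/\mathrm{Im}\,\tau'$ are at most $Ck$.

By (2.2), the term equals $f(\tau',z/v)$ times a factor of modulus at most

$$\exp\big(2\pi a^2|I|/\mathrm{Im}\,\tau_1\big)=\exp\big(2\pi k|I|/\mathrm{Im}\,\tau\big).$$

Completing the square in (2.1) gives

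$$|\psi(\tau',z/v)|\le\exp C\big(\mathrm{Im}\,\tau'+|z/v|^2/\mathrm{Im}\,\tau'\big)\le e^{Ck}.$$

At modulus $\tau'$ we have $|\vartheta(u)|\ge\delta\min(1,\mathrm{dist}(u,\mathbb Z+\mathbb Z\tau'))$. For $0\le\mathrm{Im}\,u\le\mathrm{Im}\,\tau'$ this follows from the product formula, and translating away from this strip only increases $|\vartheta|$.

Thus $|F_k|\le e^{Ck}\mathrm{dist}(\hbar,\Pi_k)^{-2}$, and the factor $e(kT)$ gives (3.3). ∎

The sets $\Pi_k$ fill a dense subset of the $\hbar$-plane. Poles occur on every line $\mathbb Rw$ with $w\in\Lambda$, whereas for $X_N$ they are confined to the real axis. Since $b_1/b_2$ is not Liouville, distinct points of $\Pi_k$ in a bounded region are at least $\delta k^{-C}$ apart.

By Cauchy's estimate on $|\hbar|=\delta/k$, the coefficient of $\hbar^n$ in $\phi_k$ is at most $Ce^{-\delta k}(Ck)^{n+2}$. Summing over $k$ defines the genus expansion, a formal series

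$$\widehat F=\sum_{n\ge-2}F^{(n)}\hbar^n .$$

## 4 Gopakumar-Vafa invariants in all duality frames

For $|\mathrm{Im}\,\epsilon_j|<\mathrm{Im}\,\tau$ we can expand

$$(1-q_1)(1-q_2)f=\sum_{\nu\ge-1}\sum_lN_{\nu,l}(q_1,q_2)\,q^\nu e(l\cdot m).$$

By (2.1), $N_{\nu,l}$ vanishes unless $|l|\le C\sqrt{\nu+2}$, and its degree is at most $C(\nu+2)$. Majorizing the theta denominators by $\prod(1-q^n)^{-8}$ shows that the sum $\|N_{\nu,l}\|_1$ of the moduli of its coefficients is at most $e^{C\sqrt{\nu+2}}$.

Let $\langle u,W\rangle=\mathrm{Im}(u\overline W)/\mathrm{Im}\,\tau$ be the intersection form on $\Lambda$. A *charge* is a triple $\lambda=(W,u,l)\in\Lambda\times\Lambda\times\mathbb Z^r$. Its central charge, action and spin content are

$$t_\lambda=WT-\langle W,1\rangle I(z)+u+l\cdot m,\qquad A_\lambda=t_\lambda|_{\hbar=0},\qquad N_\lambda=\begin{cases}N_{\langle u,W\rangle,l}&W\ne0,\\ N^0_l&W=0.\end{cases} \tag{4.1}$$

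Here $W$ is the cycle of the torus wrapped by the string. Charges with $W\in\mathbb Z$ are D2-D0 states, and $\langle W,1\rangle$ is the D4-brane charge on the compact 4-cycle. Under (3.2) we relabel $(W,u,l)$ as $(W/w,u/w,l)$. The identity $cW+\langle W,w\rangle=\langle W,1\rangle w$ then gives

$$t_\lambda(\gamma x)=t_\lambda(x)/w, \tag{4.2}$$

and $N_\lambda$ is unchanged.

Call $\lambda$ *active* if $N_\lambda\neq0$ and $\lambda$ is not a pure D0 charge $(0,j,0)$ with $j\in\mathbb Z$. Only active charges are summed over below. For $W\ne0$ let $w_\lambda$ be the primitive vector of $\Lambda$ in the direction of $W$. For $W=0$ let $w_\lambda=\pm1$ be the sign of $\mathrm{Im}\,A_\lambda$. The *tower* of $\lambda$ is its orbit under $u\mapsto u+w_\lambda$. The *height*

$$h_\lambda=|w_\lambda|\,\mathrm{Im}(A_\lambda/w_\lambda)\le|A_\lambda|$$

is constant along a tower.

**Lemma 2.** *For active $\lambda$ and $|\hbar|\le1$,*

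$$h_\lambda\ge\delta,\qquad |w_\lambda|\le Ch_\lambda,\qquad |t_\lambda-A_\lambda|\le Ch_\lambda|\hbar|,\qquad (1+\deg N_\lambda)\|N_\lambda\|_1\le Ce^{Ch_\lambda}.$$

*The number of towers of height at most $H$ grows polynomially in $H$. So does the number of active charges with $|A_\lambda|\le H$.*

*Proof.* For $W=0$ this follows from the genericity of $m$. For $W\ne0$ put $\nu=\langle u,W\rangle$. Since $|\langle W,1\rangle|\le|W|/\mathrm{Im}\,\tau$,

$$h_\lambda\ge|W|\Big(\mathrm{Im}\,T(0)-\frac{|I(m,0)|}{\mathrm{Im}\,\tau}\Big)+\frac{\nu\,\mathrm{Im}\,\tau}{|W|}-|l||m| .$$

We have $|l||m|\le C\sqrt{\nu+2}\le(\nu+2)\,\mathrm{Im}\,\tau/(2|W|)+C|W|$ and $|W|\ge\delta$. For large $\mathrm{Im}\,T(0)$ it follows that

$$h_\lambda\ge|W|+\frac{(\nu+2)\,\mathrm{Im}\,\tau}{2|W|}\ge\sqrt{2(\nu+2)\,\mathrm{Im}\,\tau}.$$

Thus $|W|$, $|l|$ and $\sqrt{\nu+2}$ are $O(h_\lambda)$. A tower is determined by $(W,\nu,l)$, and all the claims follow. ∎

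Now fix a primitive $w\in\Lambda$ and choose $\gamma$ with $c\tau+d=w$. Evaluate $e(kT)F_k$ at $\gamma x$, insert the Fourier expansion of $f$, and use (4.2). The result is the Gopakumar-Vafa expansion in the frame $w$:

$$e(kT)F_k=\sum_{ap=k}\ \sum_{\text{towers with }W=pw}P_{\lambda,a},\qquad P_{\lambda,a}=\frac1a\,g_\lambda\Big(\frac{a\hbar}w\Big)\,e\Big(\frac{at_\lambda}w\Big). \tag{4.3}$$

For each $k$ it converges in a strip around the line $\hbar\in\mathbb Rw$, locally uniformly once the denominators are cleared. Similarly, for either choice $w=\pm1$, the fibre part of $\phi_k$ is the sum of $P_{\lambda,k}$ over the towers with $W=0$ and $w_\lambda=w$.

## 5 Non-perturbative modular transformation

### 5.1 The strong coupling factors

Let $\sigma$ run over the positive numbers with $b_1\sigma\in\mathbb Z$ or $b_2\sigma\in\mathbb Z$. Define

$$S_{\lambda,\sigma}=2\pi i\operatorname*{Res}_{s=\sigma}\frac{g_\lambda(s)}s\,e\Big(\frac{st_\lambda}\hbar\Big),\qquad D_{\lambda,\sigma}=2\pi i\operatorname*{Res}_{s=\sigma}\frac{g_\lambda(s)\,e(st_\lambda/\hbar)}{s\,(1-e(sw_\lambda/\hbar))}. \tag{5.1}$$

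The second residue is taken for $\hbar\notin\mathbb Rw_\lambda$ and continued meromorphically. If $b_1,b_2>0$ have irrational ratio, then with $w=w_\lambda$,

$$\sum_\sigma D_{\lambda,\sigma}=\sum_{k\ge1}\frac1k\,\frac{N_\lambda(1,e(k\epsilon_2/\epsilon_1))\ e(k(t_\lambda-w)/\epsilon_1)}{(1-e(-kw/\epsilon_1))(1-e(k\epsilon_2/\epsilon_1))}+(1\leftrightarrow2). \tag{5.2}$$

For $w=1$ these are Gopakumar-Vafa sums at the two dual couplings of (1.1), with the spin fugacity of the exchanged plane set to 1.

Call a unit complex number $\xi$ *admissible* if it is not a real multiple of a lattice vector and, with constants depending on $\xi$,

$$\mathrm{dist}(A_\lambda,\mathbb R\xi)\ge\delta|A_\lambda|^{-C}\quad\text{for all active }\lambda .$$

By Lemma 2 and the Borel-Cantelli lemma, almost every $\xi$ is admissible. Let

$$\mathcal T_\xi=\{\lambda\text{ active}:\ A_\lambda=\rho\,\xi+\theta\,w_\lambda\ \text{ with }\rho>0,\ 0<\theta<1\}.$$

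This set contains one member of each tower with $\mathrm{Im}(\xi/w_\lambda)>0$, and no other charges. We define

$$\log Z^\xi_w=\sum_{\lambda\in\mathcal T_\xi,\ w_\lambda=w}\ \sum_\sigma D_{\lambda,\sigma},\qquad F^\xi_{\rm np}=F-\sum_{w\text{ primitive},\ \mathrm{Im}(\xi/w)>0}\log Z^\xi_w . \tag{5.3}$$

We work on the disc $U_\xi=\{\hbar:\mathrm{Im}(\xi/\hbar)>R\}$, where $R$ is a large constant independent of $\xi$.

Two estimates are needed. First, for $\Phi$ holomorphic near $\sigma$,

$$2\pi i\operatorname*{Res}_{s=\sigma}\frac{g_\lambda(s)}s\Phi(s)=r_0\Phi(\sigma)+r_1\Phi'(\sigma),\qquad|r_0|,|r_1|\le Ce^{C\sigma h_\lambda}. \tag{5.4}$$

Indeed, a factor $1-e(b_j\sigma)$ that does not vanish has modulus at least $\delta\sigma^{-C}$, and the numerator is bounded by Lemma 2.

Second, put $\|v\|=\min(1,\mathrm{dist}(v,\mathbb Z))$. For $\lambda\in\mathcal T_\xi$ and $\hbar\in U_\xi$,

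$$|D_{\lambda,\sigma}|\le C|\hbar|^{-1}\,e^{-\pi\sigma h_\lambda\mathrm{Im}(\xi/\hbar)}\ \|\sigma w_\lambda/\hbar\|^{-2}. \tag{5.5}$$

To see this, apply (5.4) to

$$\Phi(s)=e\Big(\frac{s\rho\xi}\hbar\Big)\,e\Big(s\,\frac{t_\lambda-A_\lambda}\hbar\Big)\,\Psi\Big(\frac{sw_\lambda}\hbar\Big),\qquad\Psi(v)=\frac{e(\theta v)}{1-e(v)} .$$

Both $\Psi$ and $\Psi'$ are $O(\|v\|^{-2})$, uniformly for $0\le\theta\le1$. Since $\rho\ge h_\lambda$, Lemma 2 gives the bound

$$C|\hbar|^{-1}e^{\sigma\rho(C-2\pi\mathrm{Im}(\xi/\hbar))}\|\sigma w_\lambda/\hbar\|^{-2},$$

and (5.5) follows for large $R$.

### 5.2 Cancellation of poles

**Theorem 1.** *For admissible $\xi$, the series (5.3) converges absolutely for almost every $\hbar\in U_\xi$. Its sum coincides almost everywhere with a holomorphic function on $U_\xi$.*

We use the same symbol $F^\xi_{\rm np}$ for this holomorphic function.

*Proof.* Fix a closed disc $B\subset U_\xi$. Assign to $\phi_k$ the size $M=k$, and to $D_{\lambda,\sigma}$ the size $M=\sigma h_\lambda$. There are polynomially many terms of size at most $M$.

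By (3.3) and (5.5), near $B$ each term is bounded by $Ce^{-\delta M}$ times the inverse square of the distance to a set whose points are at least $\delta M^{-C}$ apart. Apply Cauchy's estimate on small circles around these points, and then the maximum principle. This splits the term into two parts:

- polynomially many principal parts, of order at most two, with coefficients $O(e^{-\delta M})$;
- a holomorphic remainder that is $O(e^{-\delta M})$ on $B$.

The remainders sum to a holomorphic function. Since $|\hbar-\hbar_0|^{-1}$ is locally integrable, the square roots of the moduli of the principal parts have summable integrals over $B$. So the principal parts can be summed in any order almost everywhere. It remains to show that they add up to zero at each point $\hbar_0\in U_\xi$.

A pole $\hbar_0$ lies on a ray $\mathbb R_+w$ for a unique primitive $w$, and $\hbar_0\in U_\xi$ forces $\mathrm{Im}(\xi/w)>0$. Every tower with $w_\lambda=w$ therefore has exactly one member $\lambda$ in $\mathcal T_\xi$. The term $D_{\lambda,\sigma}$ can be singular at $\hbar_0$ only if $w_\lambda=w$ and $\sigma=a\hbar_0/w$ for an integer $a\ge1$. Likewise, $P_{\lambda,a}$ can be singular there only if $a\hbar_0/w$ is one of the numbers $\sigma$.

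For such a pair $(a,\sigma)$ and $\hbar$ near $\hbar_0$, integrate over a fixed small circle around $\sigma$. It encloses the poles $s=\sigma$ and $s=a\hbar/w$, so

$$\oint\frac{g_\lambda(s)\,e(st_\lambda/\hbar)}{s\,(1-e(sw/\hbar))}\,ds=D_{\lambda,\sigma}-P_{\lambda,a}.$$

The left side is holomorphic at $\hbar_0$. Hence $D_{\lambda,\sigma}$ and $P_{\lambda,a}$ have the same principal part there. By (4.3), the principal part of each $\phi_k$ is the sum of those of its terms $P_{\lambda,a}$. Summing over $k$ uses every singular $D_{\lambda,\sigma}$ exactly once, so the total vanishes. ∎

### 5.3 Borel summation

The Borel sum of $\widehat F$ in the direction $\xi$ is

$$\sum_{n\le0}F^{(n)}\hbar^n+\int_0^{\xi\infty}\mathcal B(\eta)\,e(\eta/\hbar)\,d\eta,\qquad\mathcal B(\eta)=\sum_{n\ge1}F^{(n)}\frac{(-2\pi i)^n\eta^{n-1}}{(n-1)!},$$

with $\mathcal B$ continued analytically along the ray. For two directions at an angle less than $\pi$, let $\sum_{\xi\to\xi'}$ denote the sum over the active charges with $A_\lambda$ in the open sector between them. It carries a minus sign if the rotation from $\xi$ to $\xi'$ is clockwise.

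**Theorem 2.** *The series $\widehat F$ is Borel summable in every admissible direction, and its Borel sum on $U_\xi$ is $F^\xi_{\rm np}$. The function $\mathcal B$ is holomorphic on the plane cut along the rays $[1,\infty)\,\sigma A_\lambda$. On $U_\xi\cap U_{\xi'}$,*

$$F^{\xi'}_{\rm np}-F^\xi_{\rm np}=-\sum_{\xi\to\xi'}\sum_\sigma S_{\lambda,\sigma}. \tag{5.6}$$

*Proof.* **Jumps.** Take $\hbar$ off all lattice lines, and let $\hat w=\pm w$ be the sign with $\mathrm{Im}(\hat w/\hbar)>0$. Expand $1/(1-e(sw/\hbar))$ as $\sum_{j\ge0}e(jsw/\hbar)$ if $\hat w=w$, and as $-\sum_{j<0}e(jsw/\hbar)$ otherwise. For each $\sigma$, the contribution of a tower to $\log Z^\xi_w$ becomes

$$\sum_{\hat w\to\xi}S_{\lambda,\sigma},\qquad\text{restricted to the members of the tower}. \tag{5.7}$$

This also holds for a tower that misses $\mathcal T_\xi$, because the sector then contains none of its members. Signed sums over sectors in the half-plane $\mathrm{Im}(\,\cdot\,/\hbar)>0$ are additive, which gives (5.6) tower by tower.

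By (5.4) and Lemma 2,

$$S_{\lambda,\sigma}=\hbar^{-1}c_{\lambda,\sigma}(\hbar)\,e(\alpha/\hbar),\qquad\alpha=\sigma A_\lambda,\qquad|c_{\lambda,\sigma}|\le Ce^{C|\alpha|}\ \text{ on }|\hbar|\le1, \tag{5.8}$$

with $c_{\lambda,\sigma}$ entire. In the sector between $\xi$ and $\xi'$ we have $\mathrm{Im}(\alpha/\hbar)\ge R|\alpha|$. So the right side of (5.6) converges normally, and the identity holds on all of $U_\xi\cap U_{\xi'}$.

**Asymptotics.** Let $\hbar_0\to0$ in a closed subsector of $\mathrm{Im}(\xi/\hbar)>0$, and let $B$ be the disc of radius $\delta|\hbar_0|$ around $\hbar_0$. A subscript $<n$ denotes truncation of a Laurent series. By Theorem 1, $|F^\xi_{\rm np}-\widehat F_{<n}|^{1/2}$ is subharmonic. Its value at $\hbar_0$ is therefore at most

$$\sum_k\operatorname{avg}_B|\phi_k-(\phi_k)_{<n}|^{1/2}+\sum_{\lambda\in\mathcal T_\xi}\sum_\sigma\operatorname{avg}_B|D_{\lambda,\sigma}|^{1/2}.$$

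The average of $\|\sigma w_\lambda/\hbar\|^{-1}$ over $B$ is bounded, so by (5.5) the second sum is exponentially small. The first sum has two ranges.

- If $k|\hbar_0|\le\delta$, the Cauchy estimates of section 3 bound the remainder by $C_ne^{-\delta k}k^{n+2}|\hbar_0|^n$.
- If $k|\hbar_0|>\delta$, they give the same bound for $(\phi_k)_{<n}$. In addition, (3.3) gives $\operatorname{avg}_B|\phi_k|^{1/2}\le Cke^{-\delta k}\le C_nke^{-\delta k}(k|\hbar_0|)^{n/2}$.

The total is $O(|\hbar_0|^{n/2})$. Thus $F^\xi_{\rm np}$ is asymptotic to $\widehat F$.

**Identification.** We use a Cauchy-Heine argument. With $\kappa$ larger than the constant in the exponent of (5.8), set

$$L^\xi=\sum_{\lambda,\sigma}\frac{c_{\lambda,\sigma}(\hbar)}{2\pi i\hbar}\int_0^{\xi\infty}\frac{e^{\kappa|\alpha|(\eta/\alpha-1)}}{\eta-\alpha}\,e(\eta/\hbar)\,d\eta .$$

The numerator in the integrand equals 1 at $\eta=\alpha$ and is bounded by $e^{\kappa(|\eta|-|\alpha|)}$. By admissibility, the quotient and its derivative are $O(|\alpha|^Ce^{\kappa(|\eta|-|\alpha|)})$ on the ray. So the sum converges on $U_\xi$ for large $R$. By the residue theorem, $L^\xi$ has the jumps (5.6).

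Now expand $c_{\lambda,\sigma}$ in powers of $\hbar$. Multiplying a Laplace integral by $\hbar^j$ integrates its integrand $j$ times, which costs a factor of at most $(2\pi|\eta|)^j/j!$. Dividing by $\hbar$ differentiates the integrand and adds a constant.

Hence $L^\xi$ is a constant plus the Laplace integral of one function of $\eta$, independent of $\xi$. This function is holomorphic on the cut plane and is $O(e^{(\kappa+2\pi)|\eta|})$ on admissible rays. In other words, $L^\xi$ is the Borel sum of a formal series $\widehat L$ that does not depend on $\xi$.

The differences $F^\xi_{\rm np}-L^\xi$ have no jumps, so they glue to a holomorphic function on $0<|\hbar|<1/R$. This function is asymptotic to $\widehat F-\widehat L$ in every direction. Therefore $\widehat F-\widehat L$ converges to it. A convergent series has an entire Borel transform and equals its Borel sum, which completes the proof. ∎

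For the unrefined $X_{1,1}$ and STU models, evaluating the residues gives

$$\sum_\sigma S_{\lambda,\sigma}=\frac{N_\lambda(1,1)}{2\pi i}\Big[\mathrm{Li}_2(e(v))+2\pi iv\log(1-e(v))\Big],\qquad v=t_\lambda/\hbar .$$

This is the conifold jump of [7, 8], and it now occurs for arbitrary D4-brane charge. In the STU model the Stokes constant $N_\lambda(1,1)$ is the coefficient of $q^{\langle u,W\rangle}$ in $-2E_4E_6/\eta^{24}$. This is the BPS index of the corresponding heterotic state [24], in agreement with the conjecture reviewed in [15].

### 5.4 The transformation law

Write $g^0_l(s)=\sum_ng^{(n)}_ls^n$. The constant maps contribute the series

$$\widehat K(\hbar)=\frac12\sum_{n\ge3}\zeta(1-n)\,g_0^{(n)}\hbar^n .$$

Its Borel transform is $(2\eta)^{-1}\sum_{j\ne0}\sum_{n\ge3}g^{(n)}_0(\eta/j)^n$. The inner sum is $g^0_0(\eta/j)$ with its terms of degree at most two removed. So the transform is meromorphic, has only real poles, and is of exponential type on non-real rays. Let $K^\xi$ be the Borel sum.

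For $n\ge3$, the Lipschitz summation formula and the symmetry $g^0_{-l}(-s)=g^0_l(s)$ show that the fibre classes and the constant maps together contribute

$$\frac{(n-1)!}{2(-2\pi i)^n}\sum_{(u,l)\neq(0,0)}g^{(n)}_l\Big(\frac\hbar{u+l\cdot m}\Big)^n,\qquad u\in\Lambda .$$

This sum converges absolutely and is invariant under (3.2). The terms $e(kT)F_k$ are invariant as well. Hence

$$\widehat F(\gamma x)+\widehat K(\hbar/w)=\widehat F(x)+\widehat K(\hbar)+\mathcal A_\gamma . \tag{5.9}$$

The perturbative anomaly $\mathcal A_\gamma$ is the part of $\widehat F(\gamma x)-\widehat F(x)$ of degree at most two in $\hbar$. It is a Laurent polynomial that does not depend on $T$.

The conclusions of Lemmas 1 and 2 also hold at $\gamma x$. Indeed, the terms $e(kT)F_k$ are unchanged, the central charges are only rescaled, and the fibre classes need no condition on $T$. The direction $\xi'=\xi|w|/w$ is admissible at $\gamma x$. So Theorem 2 applies to both sides of (5.9), and taking Borel sums proves our main result.

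**Theorem 3.** *Let $\gamma\in SL(2,\mathbb Z)$ and let $\xi$ be admissible. For $\mathrm{Im}(\xi/\hbar)$ sufficiently large,*

$$\boxed{\ \frac{Z(\gamma x)}{\prod_vZ^{\xi'}_v(\gamma x)}=e^{\mathcal A_\gamma+K^\xi(\hbar)-K^{\xi'}(\hbar/w)}\ \frac{Z(x)}{\prod_vZ^\xi_v(x)}\ } \tag{5.10}$$

*where $v$ runs over the primitive vectors of the respective lattices, as in (5.3). Both sides are holomorphic and nowhere zero.*

We can extract a law for $Z$ itself. By (4.2), the charges with $W\ne0$ contribute equally to the two denominators. For the charges with $W=0$ we use (5.7). Suppose $c\ne0$, let $\hat1=\pm1$ and $\hat w=\pm w$ have the signs fixed above, and take $\xi$ between them. Then, for almost every $\hbar$ in the domain of (5.10),

$$\log\frac{Z(\gamma x)}{Z(x)}=\mathcal A_\gamma+K^\xi(\hbar)-K^{\xi'}(\hbar/w)-\sum_{\hat1\to\hat w,\ W=0}\ \sum_\sigma S_{\lambda,\sigma}. \tag{5.11}$$

Take $\gamma\tau=-1/\tau$, with $\mathrm{Im}\,\hbar>0$ and $\mathrm{Im}(\tau/\hbar)>0$. The sector is then spanned by $-1$ and $\tau$. Summing along each tower turns the last term of (5.11) into minus the sum of (5.2) over the fibre classes. For $X_N$ this is (1.1), the result of [2], with the anomaly, the constant maps and the treatment of spins made explicit.

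Eq. (5.11) is an identity for the fibre classes alone. It therefore extends to any elliptic threefold with fibre classes as in section 2 whose coefficients at fixed base degree, normalized by the fibre part, are Jacobi forms of weight zero. Each coefficient of $Z$ then transforms by its Jacobi factor times the exponential of (5.11). This covers M-strings [25], and other threefolds conditionally on the conjecture of [26].

### 5.5 Failure of the finite product

By (5.11), the ratio $Z(\gamma x)/Z(x)$ does not depend on $T$. For $X_{1,1}$, on the other hand, the logarithm of the denominator of (1.1) contains $e(T/\epsilon_1)$ and $e(T/\epsilon_2)$, with nonzero coefficients given by $f$. For irrational $\epsilon_1/\epsilon_2$, no other exponential can cancel them. So (1.1) is false as an identity of expansions at large $T$. Replacing the shift of $T$ on the left by $T\mapsto T/\tau$ does not help, since it only adds further independent exponentials.

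The next theorem shows that the completion cannot be truncated either. Its hypothesis holds for $X_{1,1}$ and for the STU model.

**Theorem 4.** *Suppose $f$ has a pole at a real nonzero $\hbar$, and take $\tau$, $m$ and a constant $T$ generic. If any nonempty set of the terms $\log Z^\xi_w$ is deleted from (5.3), the remaining sum does not agree almost everywhere with a holomorphic function on $U_\xi$, however large $R$ is.*

*Proof.* Let $\sigma_0$ be the smallest positive pole of the functions $g_{\nu,l}$. Let $w$ label a deleted factor, and put $\hbar_0=\sigma_0w/a_0$. For large integers $a_0$ this point lies in $U_\xi$.

Only terms with $a\ge a_0$ in (4.3) can be singular at $\hbar_0$. The singular part of $F_{a_0}$ therefore comes from $a=a_0$, $p=1$. These terms add up to a nonvanishing multiple of $f(a_0\gamma\tau,a_0z/w)$, which is singular at $\hbar_0$ for generic $\tau$ and $m$.

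So the total principal part of $F$ at $\hbar_0$ is a convergent power series in $e(T)$ that does not vanish identically. For generic $T$ it is nonzero for all of the countably many pairs $(w,a_0)$. None of the remaining dual terms is singular at $\hbar_0$.

Finally, apply the integrability argument of Theorem 1 to the radius of a circle around $\hbar_0$. It shows that the series converges uniformly on almost every small circle. Integrate it against $1$ and against $\hbar-\hbar_0$. As the radius shrinks, these integrals tend to $2\pi i$ times the two coefficients of the total principal part, by absolute summability. If the sum were holomorphic almost everywhere, they would vanish for almost every radius. This is a contradiction. ∎

## 6 Discussion

A string that wraps a compact 4-cycle can wind any cycle $w$ of the torus. Each choice produces its own line of poles and requires its own pair of strong coupling factors. This is why the finite identity of [1, 2] becomes the infinite product (5.10).

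There is an independent check for the unrefined $X_{1,1}$. The actions are

$$A_\lambda=c(\tau T-m^2)+dT+n\tau+lm+j,\qquad c,d,n,l,j\in\mathbb Z,$$

and the Stokes constants depend only on the Humbert discriminant $l^2-4(nd-jc)$. These data are invariant under $Sp(4,\mathbb Z)$, although our construction treats $T$ and $\tau$ very differently. This agrees with the Siegel modularity of the free energies of genus at least two [27].

The completion has been constructed for real $\epsilon_1/\epsilon_2$, small coupling and large base volume, and for base classes of the form (3.1). For M-strings and E-strings, whose base curves have nonzero self-intersection, we have not constructed one. There the charges with different $W$ are mutually non-local, and we expect the factors $Z_w$ to be replaced by non-commuting operators.
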